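# A Dynamic Laplacian Solver from One-Sided Random Walks

Claude

*Autonomous unpublished manuscript*

We give a short proof that Laplacian systems can be solved dynamically in sub-linear time. This is the leading result of Goranci's thesis [Gor19, Theorem 1.1.1], obtained with Durfee, Gao and Peng. It gives $\tilde O(n^{11/12}\epsilon^{-5})$ expected amortized time per operation on unweighted graphs of bounded degree.

Our proof keeps one family of random walks and uses only their endpoints. A walk that starts at a terminal contributes an edge to the Schur complement. Any other walk carries demand to the terminals. One concentration argument shows that both estimates are accurate. The resulting time is $\tilde O(m^{5/6}\epsilon^{-4})$, and no degree bound is needed.

## 1 Introduction

A Laplacian system $Lx=b$ can be solved in nearly linear time [ST14]. In the dynamic version of the problem, the graph and the demand vector $b$ change over time, and a query asks for a few entries of an approximate solution. The aim is to spend sub-linear time per operation, even if $b$ is dense.

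**Theorem 1.1.** *Let $G$ be an undirected, unweighted multigraph that always has at most $m$ vertices and $m$ edges, and let $1/m<\epsilon<1$. Let $b$ be a real vector that lies in the range of the Laplacian $L$ whenever a query is made. There is a data structure supporting the following operations in $\tilde O(m^{5/6}\epsilon^{-4})$ expected amortized time:*

- **Insert**$(u,v)$, **Delete**$(u,v)$: *add or remove an edge.*
- **Change**$(u,\beta)$: *set $b_u$ to $\beta$.*
- **Solve**$(U)$: *for a set $U$ of $O(1)$ vertices, return the entries on $U$ of a vector $\tilde x$ with $\|\tilde x-L^\dagger b\|_L\le\epsilon\|L^\dagger b\|_L$.*

*Each answer is correct with high probability against an oblivious adversary.*

For bounded degree we have $m=O(n)$, so this implies [Gor19, Theorems 1.1.1 and 3.1.2]. It also removes the degree assumption, as asked in [Gor19, Section 3.8]. As in the thesis, $\tilde x$ may depend on the query. Section 5.1 shows in addition how to answer all queries between two updates from a single vector. The other theorems of the thesis are not treated here.

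### 1.1 Related Works

The original proof [DGGP19, Gor19] maintains a small set of terminals, the Schur complement onto them, and the projection of $b$ onto them. We keep its outer scheme: updated vertices become terminals, stored walks are cut at new terminals, the sampled graph is sparsified, and everything is rebuilt periodically. We also use its three general tools, stated in Section 2. Its three problem-specific arguments are replaced.

| Step | [DGGP19, Gor19] | This paper |
|---|---|---|
| Short walks | Random terminals and the Barnes–Feige theorem | Every $r$-th vertex of an Euler tour, and Cauchy–Schwarz |
| Schur complement | Expansion over terminal-free walks, sampled by two-sided walks reweighted by length | One-sided walks of equal weight |
| Projection | A second data structure, with large demands made terminals, an initial solve, a load bound, a stability lemma and accumulated errors | The same walks and the same concentration argument |

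Later work on flow algorithms also maintains projections, on top of the Schur complement sampler of [DGGP19]. Gao, Liu and Peng [GLP21] consider sending demand along walks from every vertex, but find the variance too large in their weighted setting. They track changes to an exactly computed projection instead. Axiotis, Mądry and Vladu [AMV21] reuse an old projection by means of a stability bound. Van den Brand et al. [BGJ+22] apply an approximate Schur complement to a precomputed solution. Our observation is that in unweighted graphs the direct estimator is accurate enough, and that the samples it needs also make the two-sided sampler unnecessary.

Several ingredients are classical. These include the description of the Schur complement by the walk observed on the terminals (see, e.g., [Sch18]), path arguments for eigenvalue bounds [DS91], and the von Neumann–Ulam estimator [FL50] used in Section 5.1. Short walks from every vertex have also been used to maintain effective resistances on expanders [PSYZ26].

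**Organization.** Section 2 fixes notation and Section 3 outlines the argument. Section 4 analyzes the walks in a fixed graph. Section 5 maintains them and proves Theorem 1.1.

## 2 Preliminaries

Write $G=(V,E)$ and $L=D-A$, where $A$ is the adjacency matrix and $D$ holds the degrees $d_u$. Loops are ignored, and sums over neighbors $v\sim u$ count multiplicities. An *arc* is an edge with one of its two orientations. We write $\|z\|_M^2=z^\top Mz$ and $x=L^\dagger b$. Unsubscripted norms are Euclidean or operator norms.

Arithmetic has unit cost, $m\ge2$, and $\tilde O$ hides powers of $\log m$. "With high probability" means with probability at least $1-m^{-c}$, for any prescribed constant $c$.

**Schur complement and projection.** Let $K\subseteq V$ be a set of *terminals* meeting every component, and let $F=V\setminus K$. Define $H\in\mathbb R^{V\times K}$ by letting $H_{vt}$ be the probability that a random walk from $v$ first meets $K$ at $t$, time $0$ included. The rows of $H$ indexed by $K$ form the identity. Conditioning on the first step gives

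$$d_uH_{ut}=\sum_{v\sim u}H_{vt}\qquad(u\in F).\tag{1}$$

Thus the rows of $LH$ indexed by $F$ vanish. Its remaining rows form the *Schur complement* $S$, so that

$$z^\top LHy=z_K^\top Sy\qquad(z\in\mathbb R^V,\ y\in\mathbb R^K).$$

In particular, $S=H^\top LH$ is symmetric, and $S\mathbf 1=0$. The *projection* of $b$ is $p=H^\top b$. We have

$$\|Hy\|_L=\|y\|_S,\qquad \|z_K\|_S\le\|z\|_L,\qquad Sx_K=p.\tag{2}$$

These follow from the preceding identity by taking, respectively, $z=Hy$, then $y=z_K$ with Cauchy–Schwarz, and then $z=x$. We pad vectors and matrices indexed by $K$ with zeros when convenient.

**General tools.** We use three published results.

**Fact 2.1** (Static solver [ST14]). *Let $M$ be the Laplacian of a weighted graph with $N$ vertices and $q$ edges, and let $f$ be in its range. In expected time $\tilde O((N+q)\log(1/\delta))$ one can compute a vector $y$ such that, with high probability, $\|y-M^\dagger f\|_M\le\delta\|M^\dagger f\|_M$.*

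**Fact 2.2** (Dynamic edge sparsifier [ADK+16, Theorem 4.1]). *Let an $N$-vertex graph with polynomially bounded weight ratio and Laplacian $M$ undergo polynomially many edge insertions and deletions, chosen obliviously. In $\tilde O(\delta^{-2})$ expected amortized time per update, one can maintain a graph that with high probability has $\tilde O(N\delta^{-2})$ edges and a Laplacian $\hat M$ with $(1-\delta)M\preceq\hat M\preceq(1+\delta)M$.*

**Fact 2.3** (Matrix Bernstein inequality [Tro12, Theorem 1.6]). *Let $Z_i$ be independent random $n_1\times n_2$ matrices with $\|Z_i\|\le\gamma$. Suppose that $\sum_i\mathbb EZ_iZ_i^\top$ and $\sum_i\mathbb EZ_i^\top Z_i$ have norm at most $\gamma$. Then, for $0<\eta\le1$,*

$$\mathbb P\Big[\big\|\textstyle\sum_i(Z_i-\mathbb EZ_i)\big\|\ge\eta\Big]\le(n_1+n_2)\exp(-\eta^2/(4\gamma)).$$

This is the cited inequality applied to the centered matrices, which have norm at most $2\gamma$ and total variance at most $\gamma$.

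## 3 Overview

By (2), the solution on the terminals is determined by $S$ and $p$. Both are linear in the hitting probabilities $H$, so we estimate them by counting where random walks end.

The endpoints of a walk of length at most $\ell$ are at effective resistance at most $\ell$. Consequently, about $\ell\epsilon^{-2}$ walks per arc suffice for both estimates. With about $m/r$ terminals we can arrange $\ell\approx r^2$, so the walks have total length about $mr^4\epsilon^{-2}$. Updates only shorten these walks, and we rebuild every $m/r$ operations. For fixed $\epsilon$, an update therefore costs about $r^5$ and a query about $m/r$.

Accordingly, for a sufficiently large constant $C$, we set

$$\delta=\epsilon/10,\qquad r=\lceil m^{1/6}\rceil,\qquad \ell=\lceil Cr^2\ln m\rceil,\qquad \rho=\lceil C\ell\delta^{-2}\ln m\rceil .$$

## 4 Schur Complement and Projection from One-Sided Walks

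### 4.1 Choosing the Terminals

**Lemma 4.1.** *In $O(m)$ time one can find a set $K_0$ meeting every component such that:*

1. *At most $4m/r$ vertices of $K_0$ share a component with another vertex of $K_0$.*
2. *From any starting vertex, the hitting time $T$ of $K_0$ satisfies $\mathbb P[T\ge\ell]\le m^{-C/3}$ and $\mathbb ET\le\ell$.*

*Proof.* Put the isolated vertices in $K_0$. In a component with $q\ge1$ edges, take an Euler tour of its $2q$ arcs. Cut the tour into segments of $r$ arcs, the last possibly shorter, and put the first vertex of each segment in $K_0$. If there is more than one segment, there are $\lceil2q/r\rceil\le4q/r$ of them. This proves the first claim.

Let $f\in\mathbb R^V$ vanish on $K_0$. If $u$ is the tail of an arc in a segment $P$, then telescoping along $P$ and Cauchy–Schwarz give

$$f_u^2\le r\sum_{(v,w)\in P}(f_v-f_w)^2.$$

Each $u$ is the tail of $d_u$ arcs. Summing over all arcs yields $f^\top Df\le2r^2f^\top Lf$.

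Let $Q$ be the matrix with entries $A_{uv}/\sqrt{d_ud_v}$ for $u,v\notin K_0$. The last inequality says that its largest eigenvalue is at most $1-1/(2r^2)$. Since $Q$ is symmetric and entrywise nonnegative, this eigenvalue equals $\|Q\|$. For a walk from $u\notin K_0$ we get

$$\mathbb P[T>j]=\sum_{v\notin K_0}(Q^j)_{uv}\sqrt{d_v/d_u}\le\sqrt{2m}\,\exp(-j/(2r^2)).$$

This gives the tail bound. It also gives $\mathbb ET=O(r^2\ln m)$, which is at most $\ell$ for large $C$. ∎

### 4.2 The Two Estimates

**Definition 4.2.** A *$K$-walk* from an arc $(u,v)$ first traverses that arc. It then continues as a random walk until it stands on a terminal, stopping at $v$ if $v\in K$. A *sample* consists of $\rho$ such walks from every arc, all independent.

For a walk $\omega$ with first vertex $s=s(\omega)$ and last vertex $t$, put $\chi_\omega=\mathbf 1_s-\mathbf 1_t$. Given a sample, define

$$\tilde S=\frac1{2\rho}\sum_{\omega:\,s\in K}\chi_\omega\chi_\omega^\top,\qquad\qquad \tilde p=b-\sum_{\omega:\,s\in F}\frac{b_s}{\rho d_s}\chi_\omega .\tag{3}$$

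The matrix $\tilde S$ is the Laplacian of a graph on $K$. The vector $\tilde p$ is also supported on $K$, because each $s\in F$ divides its whole demand among its $\rho d_s$ walks.

**Lemma 4.3.** *Suppose that $b=Lx$, and that each $K$-walk has more than $\ell$ steps with probability at most $m^{-C/3}$. Then with high probability, for all $y\in\mathbb R^K$,*

$$|y^\top(\tilde S-S)y|\le\delta\|y\|_S^2,\qquad |y^\top(\tilde p-p)|\le\delta\|x\|_L\|y\|_S .\tag{4}$$

*Proof.* **Expectations.** For distinct terminals $u,t$, the expected number of walks from $u$ to $t$ is

$$\rho\sum_{v\sim u}H_{vt}=-\rho(LH)_{ut}=-\rho S_{ut}.$$

By symmetry of $S$, as many are expected from $t$ to $u$. So $\mathbb E\tilde S$ and $S$ agree off the diagonal. Both have zero row sums, hence $\mathbb E\tilde S=S$. For $u\in F$, the expected number of walks from $u$ to $t$ is $\rho d_uH_{ut}$ by (1). Hence $\mathbb E\tilde p=H^\top b=p$.

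**Concentration.** The claim about $\tilde p$ is trivial if $b=0$, so scale $b$ to make $\|x\|_L=1$. Since $b_u=\sum_{v\sim u}(x_u-x_v)$, Cauchy–Schwarz gives

$$\sum_{u\in F}b_u^2/d_u\le2.\tag{5}$$

Let $a_\omega=L^{\dagger/2}\chi_\omega$. Then $\|a_\omega\|^2$ is the effective resistance between the endpoints of $\omega$, which is at most their distance. It is therefore at most the length of $\omega$, and always at most $m$. Consider the two families

$$Z_\omega=\frac{a_\omega a_\omega^\top}{2\rho}\quad(s\in K),\qquad\qquad Z_\omega=\frac{b_s\,a_\omega}{\rho d_s}\quad(s\in F).$$

Let $Z'_\omega=Z_\omega$ if $\omega$ has at most $\ell$ steps, and $Z'_\omega=0$ otherwise. Each truncated family satisfies the hypotheses of Fact 2.3 with $\gamma=2\ell/\rho$:

- In the first family, $0\preceq Z'_\omega\preceq\gamma I$. Hence $\sum\mathbb E(Z'_\omega)^2\preceq\gamma\sum\mathbb EZ_\omega=\gamma L^{\dagger/2}SL^{\dagger/2}\preceq\gamma I$, by (2).
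- In the second family, (5) gives $\|Z'_\omega\|\le\sqrt{2\ell}/\rho\le\gamma$ and $\sum\|Z'_\omega\|^2\le(\ell/\rho)\sum_{u\in F}b_u^2/d_u\le\gamma$.

Thus each truncated sum is within $\delta/2$ of its mean, except with probability at most $2m^{1-C/32}$.

There are at most $2m\rho$ walks, so with high probability no term is truncated. Also, $\|Z_\omega\|\le m/\rho$ always holds, so truncation moves the mean of each sum by at most $2m^{2-C/3}\le\delta/2$. With high probability, then, both families satisfy

$$\Big\|\sum(Z_\omega-\mathbb EZ_\omega)\Big\|\le\delta.$$

Test these two bounds against $g=L^{1/2}Hy$. We have $\|g\|=\|y\|_S$ by (2). We also have $a_\omega^\top g=\chi_\omega^\top Hy$, since $\chi_\omega$ is in the range of $L$. Finally, $\tilde S-S$ and $\tilde p-p$ are supported on $K$, where $Hy$ equals $y$. This gives (4). ∎

## 5 The Dynamic Solver

The data structure works in *phases* of $k=\lceil m/r\rceil$ operations. It stores the walks together with $\tilde S$ and $\tilde p$. Whenever a term of (3) changes, it subtracts the old term and adds the new one. It passes the graph of $\tilde S$, with parallel edges merged and loops dropped, to Fact 2.2. Let $\hat S$ be the Laplacian of the resulting sparsifier.

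> **Algorithm 1.**
>
> **Start of a phase.** Set $K\leftarrow K_0$ by Lemma 4.1 and draw a sample. For each vertex, list its occurrences in the walks.
>
> **Before each operation.** Add to $K$ every non-terminal $u$ named by the operation. Cut each walk at its first visit to $u$ after time $0$, if there is one. The walks starting at $u$ now contribute to $\tilde S$ instead of $\tilde p$.
>
> **Insert, Delete.** Create or discard the $2\rho$ one-step walks from the two arcs of the edge.
>
> **Change**$(u,\beta)$. Add $\beta-b_u$ to $\tilde p_u$ and set $b_u\leftarrow\beta$.
>
> **Solve**$(U)$. Apply Fact 2.1 to $\hat S$ and $\tilde p$, obtaining $\tilde y$. Return $\tilde y_U$.

**Lemma 5.1.** *At any fixed time, $K$ meets every component and the stored walks are distributed as a sample for the current $G$ and $K$. Each has more than $\ell$ steps with probability at most $m^{-C/3}$.*

*Proof.* A component either contains a vertex named during the phase or is unchanged, so it meets $K$. Since the adversary is oblivious, $G$ and $K$ do not depend on the walks.

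An inserted arc has both ends in $K$, so its $K$-walks have one step. A stored walk from a surviving arc is an original $K_0$-walk, cut at its first visit to $K$ after time $0$. All its steps except the first leave non-terminals, whose incident edges have not changed. It is therefore a $K$-walk in the current graph. Cutting each walk separately preserves independence, and the length bound follows from Lemma 4.1. ∎

We also need a routine perturbation bound, which we prove after the theorem.

**Lemma 5.2.** *Suppose that (4) holds and $(1-\delta)\tilde S\preceq\hat S\preceq(1+\delta)\tilde S$. Then $\tilde p$ is in the range of $\hat S$, and any $\tilde y$ with the guarantee of Fact 2.1 satisfies $\|\tilde y-x_K\|_S\le8\delta\|x\|_L$.*

*Proof of Theorem 1.1.* **Correctness.** The updates passed to the sparsifier do not depend on its own random choices, so Fact 2.2 applies. Together with Lemmas 5.1 and 4.3, this shows that the hypotheses of Lemma 5.2 hold at each query with high probability. The vector

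$$x'=x+H(\tilde y-x_K)\tag{6}$$

equals $\tilde y$ on $K\supseteq U$. By (2),

$$\|x'-x\|_L=\|\tilde y-x_K\|_S\le8\delta\|x\|_L.$$

So we may take $\tilde x=x'$.

**Query time.** Call a terminal *idle* if it was the only terminal of its component at the start of the phase, and no vertex of that component has been named since. Idle terminals have no edges in $\tilde S$. By Lemma 4.1, only $O(m/r+k)$ terminals are ever non-idle in a phase.

We therefore run the sparsifier on $N=\Theta(m/r)$ vertex slots, giving a terminal a slot when it first receives an edge. Terminals without a slot have zero rows in $\hat S$, and we take $\tilde y=0$ there. All merged weights lie in $[1/(2\rho),m]$. A solve thus costs $\tilde O((m/r)\epsilon^{-2})$. In the unlikely event that the sparsifier is too large or the system is inconsistent, we return zeros.

**Update time.** The walks drawn at the start of a phase have expected total length at most $2m\rho(\ell+1)$. Each occurrence list is scanned at most once. Each cut removes at least one step, and each walk switches from $\tilde p$ to $\tilde S$ at most once. An edge update creates or discards $2\rho$ walks.

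Hence a phase, including its initialization, changes $O(m\rho\ell)$ terms of (3) in expectation. Each change costs $\tilde O(\epsilon^{-2})$ amortized time, for a total of $\tilde O(mr^4\epsilon^{-4})$. For the first phase this is the preprocessing cost. For each later phase, we charge it to the preceding $k$ operations. The expected amortized time per operation is

$$\tilde O\big(r^5\epsilon^{-4}+(m/r)\epsilon^{-2}\big)=\tilde O(m^{5/6}\epsilon^{-4}).\qquad∎$$

*Proof of Lemma 5.2.* We have $(1-\delta)^2S\preceq\hat S\preceq(1+\delta)^2S$. So the two matrices have the same kernel, and $-3\delta S\preceq\hat S-S\preceq3\delta S$. By (4) and $p=Sx_K$, the vector $\tilde p$ is orthogonal to this kernel and hence lies in the range of $\hat S$.

Let $y^*=\hat S^\dagger\tilde p$ and $\Delta=y^*-x_K$. Then $\hat S\Delta=(\tilde p-p)+(S-\hat S)x_K$. By (4) and (2),

$$(1-3\delta)\|\Delta\|_S^2\le\Delta^\top\hat S\Delta\le4\delta\|x\|_L\|\Delta\|_S.$$

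Since $\delta<1/10$, we get $\|\Delta\|_S\le6\delta\|x\|_L$ and $\|y^*\|_S\le1.6\|x\|_L$. The static solver adds an error of

$$\|\tilde y-y^*\|_S\le\delta\,\frac{1+\delta}{1-\delta}\,\|y^*\|_S\le2\delta\|x\|_L.\qquad∎$$

### 5.1 Answering All Queries from One Vector

The proof of Theorem 1.1 is complete. We now strengthen its query guarantee.

**Proposition 5.3.** *Within the same time bound, any number of single-entry queries between two consecutive updates can be answered from one vector $\tilde x$. With high probability, $\|\tilde x-x\|_L\le\epsilon\|x\|_L$.*

*Proof.* Queries now neither add terminals nor count toward the length of a phase. Compute $\tilde y$ at the first query after an update. Condition on it, and assume that it satisfies the conclusion of Lemma 5.2.

Set $\tilde x_K=\tilde y$. On $F$ we estimate the vector $x'$ of (6), which satisfies $(Lx')_F=b_F$. For $u\in F$, run a fresh random walk $u=X_0,\dots,X_T$ until it hits $K$, and let

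$$Y_u=\tilde y_{X_T}+\sum_{i<T}\frac{b_{X_i}}{d_{X_i}}=x'_u+\sum_{i<T}\Big(x'_{X_{i+1}}-x'_{X_i}+\frac{b_{X_i}}{d_{X_i}}\Big).$$

Because $(Lx')_F=b_F$, each term of the last sum is the increment of $x'$ minus its conditional mean. These terms are bounded martingale differences, and $\mathbb ET\le\ell$. Hence $\mathbb EY_u=x'_u$ and

$$\sigma_u^2:=\operatorname{Var}Y_u\le\sum_{v\in F}\frac{\Gamma_{uv}}{d_v}\sum_{w\sim v}(x'_v-x'_w)^2,$$

where $\Gamma_{uv}$ is the expected number of visits to $v$ before time $T$. Reversibility gives $d_u\Gamma_{uv}=d_v\Gamma_{vu}$. Moreover, $\sum_u\Gamma_{vu}$ is the expected hitting time from $v$, which is at most $\ell$. Therefore

$$\sum_{u\in F}d_u\sigma_u^2\le2\ell\|x'\|_L^2.$$

Let $\tilde x_u$ be the median of $\Theta(\log m)$ independent averages of $\rho$ copies of $Y_u$. By the Chebyshev and Chernoff bounds, with high probability $(\tilde x_u-x'_u)^2\le4\sigma_u^2/\rho$ for all $u\in F$. Since $L\preceq2D$,

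$$\|\tilde x-x'\|_L^2\le(16\ell/\rho)\|x'\|_L^2\le\delta^2\|x'\|_L^2.$$

Together with $\|x'-x\|_L\le8\delta\|x\|_L$, this gives $\|\tilde x-x\|_L\le10\delta\|x\|_L$.

We draw $\tilde x_u$ only when it is first requested, and store it until the next update. This takes expected time $\tilde O(\rho\ell)=\tilde O(m^{2/3}\epsilon^{-2})$. ∎

## 6 Conclusion

One sample of stopped walks estimates both sides of the reduced system $Sx_K=p$. Cutting the walks preserves their exact distribution, so no error accumulates during a phase.

The price is a larger sample. Preprocessing takes $\tilde O(m^{5/3}\epsilon^{-4})$ expected time, compared with $\tilde O(m^{7/6}\epsilon^{-4})$ for the construction in [Gor19], whose theorem does not restrict this quantity.

Two questions remain for this approach. The first is whether it extends to weighted graphs, where a short walk can cross a resistance far larger than that of its first edge. The second is whether it can handle an adaptive adversary, since Lemma 5.1 needs the terminals to be independent of the walks.
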